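\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mom}{\langle |X_{\theta}|^{p}\rangle}
\newcommand{\amom}{\langle |\widetilde{X}_{\theta}|^{p}\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The Logarithmic Law of Transport]{The Logarithmic Law of Quantum Transport for Quasiperiodic Schr\"odinger Operators}
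\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every one-frequency Schr\"odinger operator with analytic potential, Diophantine frequency and positive Lyapunov exponent, we prove that the supremum over phases of the $p$-th position moment lies between two positive multiples of $(\ln t)^p$ at all large times. Liu and Wang recently identified the exponent $p$ along a sequence of times, for even potentials satisfying a localization hypothesis called reflective SULE. We need neither assumption. We also show that their lower bound holds for every continuous even potential and every irrational frequency. For the supercritical almost Mathieu operator with $\beta(\alpha)=0$, the supremum of the Abel-averaged moment is asymptotic to $\frac12(\ln T/\ln\lambda)^p$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far a wavepacket can travel in a given time under a quasiperiodic Schr\"odinger operator with positive Lyapunov exponent. For $v\in C(\T,\R)$, an irrational frequency $\alpha$ and a phase $\theta\in\T=\R/\Z$, the operator acts on $\ell^2(\Z)$ by
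\begin{equation*}
[H_\theta\psi](x)=\psi(x+1)+\psi(x-1)+v(\theta+x\alpha)\psi(x).
\end{equation*}
We write $\Sigma$ for its spectrum, which does not depend on $\theta$, and $L(E)$ for the Lyapunov exponent. The distribution of a particle started at the origin, and its Abel average, are
\begin{equation*}
a_\theta(x,t)=|\langle\delta_x,e^{-itH_\theta}\delta_0\rangle|^2,\qquad
\widetilde a_\theta(x,T)=\frac2T\int_0^\infty e^{-2t/T}a_\theta(x,t)\,\mathrm{d}t .
\end{equation*}
Their moments of order $p>0$ are
\begin{equation*}
\mom(t)=\sum_{x\in\Z}|x|^pa_\theta(x,t),\qquad \amom(T)=\sum_{x\in\Z}|x|^p\widetilde a_\theta(x,T).
\end{equation*}
We write $\alpha\in\mathrm{DC}$ if $\|k\alpha\|_\T\ge c|k|^{-\tau}$ for some $c,\tau>0$ and all $k\ne0$. Such frequencies satisfy $\beta(\alpha)=0$, where $\beta(\alpha)=\limsup q_j^{-1}\ln q_{j+1}$ and $q_j$ are the continued fraction denominators of $\alpha$.

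\subsection{Logarithmic bounds and reflective SULE}
Semi-uniformly localized eigenfunctions (SULE) keep all moments bounded \cite{DJLS}. For quasiperiodic operators this property is unstable in the phase: when $v$ is even, a generic phase has no eigenvalues at all \cite{JS}. Bounds valid for every phase must therefore allow some growth.

For positive Lyapunov exponents, subpolynomial bounds go back to Damanik and Tcheremchantsev \cite{DT}. Powers of $\ln t$ were obtained by Jitomirskaya and Powell \cite{JP}, Shamis and Sodin \cite{SS}, and Liu \cite{Liu}; see \cite{Brad} for Liouville frequencies. For analytic $v$ and $\alpha\in\mathrm{DC}$, the best previous upper bound, as recorded in \cite{LW}, is
\begin{equation}\label{old}
\sup_\theta\mom(t)\le C_{p,\eps}(\ln t)^{p+\eps}.
\end{equation}

Lower bounds have mostly been derived from continuity properties of spectral measures \cite{Last,DL}. Liu and Wang \cite{LW} used tunneling between mirror-image sites instead. They assume that $v$ is even and that $H_{-\alpha/2}$ has \emph{reflective SULE}, that is, a complete set of eigenfunctions decaying semi-uniformly away from two mirror-image centers. For a dense set of phases they then obtain
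\begin{equation}\label{LWlower}
\mom(t_j)\ge c_p(\ln t_j)^p\qquad\text{along some sequence }t_j\to\infty,
\end{equation}
and likewise for the Abel average. Where \eqref{old} also applies, this gives
\begin{equation}\label{LWexp}
\limsup_{t\to\infty}\frac{\ln\sup_\theta\mom(t)}{p\ln\ln t}=1 .
\end{equation}
They verify reflective SULE for the supercritical almost Mathieu operator with $\alpha\in\mathrm{DC}$.

\subsection{The logarithmic law}
Our main theorem removes both evenness and reflective SULE. It holds at all large times, and it removes the $\eps$ from \eqref{old}.

\begin{theorem}\label{main}
Let $v\in C^\omega(\T,\R)$ and $\alpha\in\mathrm{DC}$, and assume $L>0$ on $\Sigma$. For every $p>0$ and every nonempty open set $I\subseteq\T$, there are $c,C>0$ such that, for all sufficiently large $t$,
\begin{equation*}
\begin{split}
c(\ln t)^p&\le\sup_{\theta\in I}\mom(t)\le C(\ln t)^p,\\
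c(\ln t)^p&\le\sup_{\theta\in I}\amom(t)\le C(\ln t)^p.
\end{split}
\end{equation*}
For the lower bounds it suffices that $L(E)>0$ for one $E\in\Sigma$.
\end{theorem}

\begin{corollary}\label{generic}
Let $v\in C^\omega(\T,\R)$ and $\alpha\in\mathrm{DC}$, and assume $L>0$ on $\Sigma$. Then \eqref{LWexp} holds with a limit in place of the upper limit. For $\theta$ in a dense $G_\delta$ set, \eqref{LWexp} holds for every $p>0$ with the supremum omitted. Both statements also hold for the Abel average.
\end{corollary}

The upper bound comes from a logarithmic light cone. Its slope is expressed through Avila's acceleration $\kappa(E)$, which is recalled in Section~\ref{prelim}.

\begin{theorem}\label{cone}
Let $v\in C^\omega(\T,\R)$ and $\beta(\alpha)=0$, and assume $L>0$ on $\Sigma$. Put
\begin{equation*}
\Gamma=\sup_{E\in\Sigma}\frac{2\kappa(E)-1}{L(E)}<\infty .
\end{equation*}
For every $\eps>0$ there are $c,C>0$ such that, for all $\theta\in\T$ and $t\ge1$,
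\begin{equation*}
a_\theta(x,t)+\widetilde a_\theta(x,t)\le Ce^{-c|x|}\qquad\text{whenever }|x|\ge(\Gamma+\eps)\ln t .
\end{equation*}
In particular, both moments are at most $(\Gamma^p+o(1))(\ln t)^p$, uniformly in $\theta$.
\end{theorem}

For even potentials, \eqref{LWlower} needs no assumption beyond continuity. The next theorem contains \cite[Theorem 1.1]{LW}, with its localization hypothesis deleted.

\begin{theorem}\label{even}
Let $v\in C(\T,\R)$ be even, let $\alpha$ be irrational, and let $b>0$ satisfy $2b\sup_\Sigma L<1$. For every $p>0$ and every nonempty open $I\subseteq\T$,
\begin{equation*}
\liminf_{T\to\infty}\frac{\sup_{\theta\in I}\amom(T)}{(\ln T)^p}\ge\frac{b^p}{2}.
\end{equation*}
For each $\theta$ in a dense $G_\delta$ set, there are $t_j,T_j\to\infty$ such that, for all $p>0$,
\begin{equation*}
\mom(t_j)\ge\tfrac13(b\ln t_j)^p,\qquad \amom(T_j)\ge\tfrac13(b\ln T_j)^p .
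\end{equation*}
\end{theorem}

For the almost Mathieu operator we find the exact constant.

\begin{theorem}\label{amo}
Let $v(\theta)=2\lambda\cos2\pi\theta$ with $\lambda>1$, and let $\beta(\alpha)=0$. For every $p>0$,
\begin{equation*}
\lim_{T\to\infty}\frac{\sup_\theta\amom(T)}{(\ln T)^p}=\frac1{2(\ln\lambda)^p}.
\end{equation*}
\end{theorem}

Thus the slope $\Gamma$ in Theorem~\ref{cone} cannot be lowered in general. We leave two points open. For non-even $v$, the phase realizing the lower bound in Theorem~\ref{main} depends on $t$, and for a fixed phase we obtain only the exponent. Also, we do not determine the exact constant for the unaveraged moment.

\subsection{Outline of the proof}
Without a symmetry, a resonance at distance $N$ has to be constructed. It must also be shown to carry a fraction of the wavepacket that does not shrink with $N$. The danger is that other resonances split the eigenfunctions into more and more pieces.

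We work near an energy where the acceleration is minimal. There, every turning point of a finite-volume eigenvalue, viewed as a function of the phase, borders a true spectral gap (Lemma~\ref{barrier}). No other eigenvalue can cross that gap. This has two consequences. At a gap edge there are no double resonances, so the edge is an eigenvalue for some phase. At a crossing of an increasing and a decreasing eigenvalue there is no third resonance. We make the eigenvalue curve through the gap edge cross its own translate at distance about $N$. The result is an isolated two-level system, which tunnels within time $e^{CN}$.

Several tools here come from work on Cantor spectrum. Crossing eigenvalue curves of opposite slopes, and the complex zeros near the resulting extremum, are ideas of Goldstein and Schlag \cite{GS}. Energies of minimal acceleration are used by Ge, Jitomirskaya and You \cite{GJY} and by Han, Schlag and Yang \cite{HSY}. The pigeonhole choice of a box in Lemma~\ref{box} also appears in \cite{HSY}. What we add is the resonance count of Section~\ref{rigid} and its dynamical use.

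The upper bound rests on a lower bound for transfer matrices at complex energies that holds for every phase (Lemma~\ref{transfer}). It uses the fact, due to Han and Schlag \cite{HS}, that the acceleration counts zeros of determinants. Theorem~\ref{even} follows from a quantitative form of the Aronszajn--Donoghue theorem, applied to the even and odd parts of $H_{-\alpha/2}$.

\section{Preliminaries}\label{prelim}

Constants $c,C>0$ are independent of the phase, the time and the large scale parameters. Translation of the lattice gives
\begin{equation}\label{cov}
a_{\theta+k\alpha}(x,t)=|\langle\delta_{x+k},e^{-itH_\theta}\delta_k\rangle|^2 .
\end{equation}

Let $v$ be analytic. We allow complex phases $w=\theta+iy$ in a fixed closed strip on which $v$ is holomorphic. For an integer interval $\Lambda=[x_-,x_+]$, let $H_{\Lambda,w}$ be the Dirichlet restriction of $H_w$. Vectors on $\Lambda$ are extended by zero. Put
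\begin{gather*}
G=(H_w-z)^{-1},\qquad G_\Lambda=(H_{\Lambda,w}-z)^{-1},\qquad P_\Lambda=\det(z-H_{\Lambda,w}),\\
A_\Lambda(w,z)=\prod_{x=x_+}^{x_-}\begin{pmatrix}z-v(w+x\alpha)&-1\\1&0\end{pmatrix},\qquad A_n=A_{[0,n-1]}.
\end{gather*}
The \emph{truncations} of $\Lambda$ are the four intervals obtained by deleting none, one or both of its endpoints. Up to sign, their determinants are the entries of $A_\Lambda$. Hence one of them has modulus at least $\|A_\Lambda\|/2$. If $0\in\Lambda$ and the inverses exist, then
\begin{equation}\label{res}
G\delta_0=G_\Lambda\delta_0-G_\Lambda(x_-,0)\,G\delta_{x_--1}-G_\Lambda(x_+,0)\,G\delta_{x_++1}.
\end{equation}

The Lyapunov exponent
\begin{equation*}
L(z,y)=\inf_n\frac1n\int_\T\ln\|A_n(\theta+iy,z)\|\,\mathrm{d}\theta,\qquad L(z)=L(z,0),
\end{equation*}
is jointly continuous \cite{BJ,AJS}. Furman's theorem \cite{Fur} and compactness give, for every $\eps>0$ and uniformly for bounded $z$,
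\begin{equation}\label{fur}
\|A_n(\theta+iy,z)\|\le C_\eps e^{n(L(z,y)+\eps)}.
\end{equation}
For merely continuous $v$, this holds for $y=0$ and $z\in\Sigma$, with $\sup_\Sigma L$ in place of $L(z,y)$. By Cramer's rule and \eqref{fur}, with $L=L(z,y)$,
\begin{equation}\label{cramer}
|G_\Lambda(x,x')|\le C_\eps|P_\Lambda|^{-1}e^{|\Lambda|(L+\eps)-L|x-x'|}.
\end{equation}

We use the following known results.

\begin{enumerate}
\item[(F1)] \cite[Theorems 5 and 6]{Av} For real $E$, the even convex function $L(E,\cdot)$ is piecewise affine with slopes in $2\pi\Z$. Its right slope at $0$ is denoted by $2\pi\kappa(E)$. If $L(E,y)>0$ and $L(E,\cdot)$ is affine near $y$, the cocycle at height $y$ is uniformly hyperbolic, so $H_{\theta+iy}-E$ is invertible for all $\theta$. In particular, $\kappa\ge1$ on $\Sigma\cap\{L>0\}$. By convexity, $\kappa$ is bounded on $\Sigma$.

\item[(F2)] \cite[Appendix A]{Av} For the almost Mathieu operator with $\lambda>1$, we have $L\ge\ln\lambda$ and $\kappa\le1$ on $\R$, with equality in both on $\Sigma$.

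\item[(F3)] \cite{Joh} If $E\in\Sigma$, then $H_\theta\phi=E\phi$ has a nonzero bounded solution for some $\theta$.

\item[(F4)] \cite{BG}, \cite[Theorem 3.1]{JM} If $\alpha\in\mathrm{DC}$, there is $\sigma\in(0,1)$ such that, for every $\eps>0$ and all large $n$, uniformly in $y$ and bounded $E$,
\begin{equation*}
\operatorname{mes}\{\theta:\ln\|A_n(\theta+iy,E)\|<n(L(E,y)-\eps)\}\le e^{-n^\sigma}.
\end{equation*}

\item[(F5)] \cite[Lemma 4.1]{FSW}, in the form stated in \cite[Section 2]{HSY}. Let $\theta$ be real and $k\ge1$. If two orthonormal eigenvectors of $H_{\Lambda,\theta}$ each have at least $3/4$ of their squared norm in $[-k,k]$, their eigenvalues differ by at least $e^{-Ck}$, where $C$ depends only on $v$.

\item[(F6)] \cite[Theorem 1.1]{GJY}, \cite[Theorem 1.1]{HSY} If $\alpha\in\mathrm{DC}$, then $\Sigma\cap\{L>0\}$ has empty interior. For almost every $\alpha$ this goes back to \cite{GS}.
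\end{enumerate}

\section{Estimate of transfer matrices}

In this section $v$ is analytic and $\beta(\alpha)=0$.

\begin{lemma}\label{transfer}
Let $E_0\in\R$, $L=L(E_0)$ and $\kappa=\kappa(E_0)$. For every $\eps>0$ there is $r>0$ such that, for all $\theta\in\T$, $n>1/r$ and $|z-E_0|<r$,
\begin{equation*}
\|A_n(\theta,z)\|\ge|\Im z|^{2\kappa+\eps}e^{n(L-\eps)}.
\end{equation*}
\end{lemma}

\begin{proof}
Suppose the inequality fails along a sequence of triples $(n,\theta,z)$ with $n\to\infty$ and $z\to E_0$. Then $\eta=|\Im z|>0$. Fix an integer $K\ge2$ with $(2\kappa K+1)/(K-1)\le2\kappa+\eps$, and put $M=Kn$. Fix $h>0$ such that $L(E_0,y)=L+2\pi\kappa|y|$ for $|y|\le h$.

We first count zeros. Some entry $f$ of $A_M(\cdot,z)$ has modulus at least $\frac12e^{ML(z,h/2)}$ at a point of the circle $y=h/2$. Along a subsequence, the subharmonic functions $u_M=M^{-1}\ln|f|$ therefore converge in $L^1_{\mathrm{loc}}(\{|y|<h\})$ to a subharmonic function $u$. By \eqref{fur}, $u\le L+2\pi\kappa|y|$. By Hartogs' lemma, equality holds at a point with $y=h/2$. The maximum principle gives equality for $0<y<h$, and upper semicontinuity gives it for $y=0$.

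The mean of $u$ over $\theta$ is thus a convex function of $y$ whose slope jumps by at most $4\pi\kappa$ at $0$. So the measure $\Delta u/2\pi$ gives mass at most $2\kappa$ to the real circle. Let $Z$ be the multiset of zeros of $f$ in $|y|\le\delta$, taken modulo $1$. Since $\Delta u_M\to\Delta u$ weakly, for each sufficiently small $\delta>0$ we eventually have
\begin{equation}\label{zeros}
\#Z\le(2\kappa+1/K)M\le(2\kappa+\eps)(M-n).
\end{equation}
If $w\in Z$, then $z$ is an eigenvalue of a restriction of $H_w$. Since $\|H_w-H_{\Re w}\|\le C|\Im w|$, this forces $|\Im w|\ge c\eta$.

The means of $u_M$ over discs of radius $\delta$ with real centers converge uniformly to those of $u$, which are at least $L$. Circle means dominate disc means, so Jensen's formula gives, uniformly in $\xi\in\T$,
\begin{equation}\label{jensen}
\ln|f(\xi)|\ge ML-o(M)-\sum_{w\in Z}\ln^+\frac{\delta}{|\xi-w|},
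\end{equation}
with distances taken modulo $1$.

Next we average over $\xi=\theta-j\alpha$, $0\le j<M-n$. Fix $w\in Z$, and let $q\le M<q'$ be consecutive denominators of $\alpha$. Split the range of $j$ into at most $2M/q$ blocks of length at most $q$. Within a block the points are $1/(2q)$-separated. Apart from the point nearest to $\Re w$, a block therefore contributes at most $\sum_{i\ge1}\ln^+(4q\delta/i)\le4q\delta$. All the points are $1/(2q')$-separated, so all but one are at distance at least $1/(4q')$ from $w$. Since $\ln q'=o(q)$,
\begin{equation*}
\sum_j\ln^+\frac{\delta}{|\theta-j\alpha-w|}\le\ln\frac1\eta+8\delta M+o(M).
\end{equation*}
By \eqref{zeros} and \eqref{jensen}, some $j$ satisfies
\begin{equation*}
\ln|f(\theta-j\alpha)|\ge ML-(2\kappa+\eps)\Big(\ln\frac1\eta+8\delta M\Big)-o(M).
\end{equation*}
On the other hand, $A_M(\theta-j\alpha,z)$ contains $A_n(\theta,z)$ as a factor. By \eqref{fur}, the left side is at most $\ln\|A_n(\theta,z)\|+(M-n)L+o(M)$. If $8\delta K(2\kappa+\eps)<\eps$, this contradicts our assumption.
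\end{proof}

\begin{proposition}\label{front}
Assume $L>0$ on $\Sigma$, and let $\eps>0$. Then $a_\theta(x,t)\le Ce^{-c|x|}$ for all $\theta$ and all $|t|\le e^{|x|/(\Gamma+\eps)}$.
\end{proposition}

\begin{proof}
We may take $|x|$ large. Put $\eta=e^{-|x|/(\Gamma+\eps)}$ and $R=\|v\|_\infty+3$. Write $e^{-itH_\theta}$ as a Cauchy integral over the boundary of $[-R,R]+i[-\eta,\eta]$, on which $|e^{-itz}|\le e$. At any fixed distance from $\Sigma$, the Combes--Thomas estimate gives exponential decay of $G(x,0)$. By compactness, it remains to find for each $E_0\in\Sigma$ a real neighborhood $O$ with
\begin{equation}\label{goal}
\int_O|G(x,0;E\pm i\eta)|\,\mathrm{d}E\le Ce^{-c|x|}.
\end{equation}

Write $L=L(E_0)$ and $\kappa=\kappa(E_0)$. Fix a small $\eps'>0$, and put $s=2\kappa+\eps'$ and $N=2|x|$. Let $d(E)$ be the distance from $E$ to the eigenvalues of the four truncations of $[-N,N]$, and set $\eta_E=\max\{\eta,d(E)/N\}$. Replacing $\eta$ by $\eta_E$ increases the modulus of each of the four determinants by a factor of at most $(1+N^{-2})^{N+1}$. For small $O$, Lemma~\ref{transfer} at $E\pm i\eta_E$ therefore gives a truncation $\Lambda$ with
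\begin{equation*}
|P_\Lambda(\theta,E\pm i\eta)|\ge c\,\eta_E^{s}e^{2N(L-\eps')}.
\end{equation*}
By \eqref{cramer}, $|G_\Lambda(x',0)|\le C\eta_E^{-s}e^{5\eps'N-L|x'|}$. Since $\|G\|\le\eta^{-1}\le e^{L|x|}$, identity \eqref{res} yields
\begin{equation*}
|G(x,0;E\pm i\eta)|\le C\eta_E^{-s}e^{(10\eps'-L)|x|}.
\end{equation*}
There are $O(N)$ eigenvalues, so $\int_O\eta_E^{-s}\,\mathrm{d}E\le CN^2\eta^{1-s}$. Finally, $(2\kappa-1)/(\Gamma+\eps)<L$, which gives \eqref{goal} when $\eps'$ is small.
\end{proof}

\section{Reflection symmetry}

Here $v$ is continuous and even, and $\alpha$ is any irrational number. Put
\begin{equation*}
\vartheta_k=(k-\tfrac12)\alpha,\qquad K_k=\sup\{\|A_{k-1}(\theta,E)\|:\theta\in\T,\ E\in\Sigma\}.
\end{equation*}
The potential of $H_{\vartheta_k}$ is invariant under $x\mapsto1-2k-x$. We show that the averaged distribution acquires the same symmetry, whatever the spectral type.

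\begin{lemma}\label{mirror}
For all $k\ge1$, $x\in\Z$ and $T\ge2$,
\begin{equation*}
|\widetilde a_{\vartheta_k}(x,T)-\widetilde a_{\vartheta_k}(1-2k-x,T)|\le CK_k^2\,\frac{\ln T}{T}.
\end{equation*}
\end{lemma}

\begin{proof}
The operator $H=H_{-\alpha/2}$ commutes with the reflection $x\mapsto1-x$. Its even and odd parts are the half-line operators $H^\pm=H_{[1,\infty)}\pm\langle\delta_1,\cdot\rangle\delta_1$. Let $\nu_\pm$ be their spectral measures at $\delta_1$, which are supported in $\Sigma$, and let $m_\pm$ be the Borel transforms. The rank-one formula gives $1/m_\pm=F\pm1$ for a common function $F$. One of $|F\pm1|$ is at least $1$, and both are at least $|\Im F|$. Hence
\begin{equation*}
\Im m_+\,\Im m_-=\frac{(\Im F)^2}{|F+1|^2|F-1|^2}\le1 .
\end{equation*}
An interval $J$ with center $E$ has $\nu_\pm(J)\le|J|\Im m_\pm(E+i|J|/2)$. Therefore
\begin{equation}\label{AD}
\nu_+(J)\,\nu_-(J)\le|J|^2 .
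\end{equation}

Let $p^\pm_l$ be the orthonormal polynomials defined by $\delta_l=p_l^\pm(H^\pm)\delta_1$. Then $|p_k^\pm|\le\sqrt2K_k$ on $\Sigma$. For $l\ge1$, put $u_\pm(t)=\int e^{-itE}p_k^\pm p_l^\pm\,\mathrm{d}\nu_\pm$. The amplitudes from $k$ to $l$ and to $1-l$ are $(u_++u_-)/2$ and $(u_+-u_-)/2$. By \eqref{cov}, we must bound the Abel average of $\Re(u_+\overline{u_-})$. Its modulus is at most
\begin{equation}\label{double}
\iint\min\Big\{1,\frac{2}{T|E-E'|}\Big\}\,\mathrm{d}\nu(E,E'),\qquad
\nu=|p_k^+p_l^+|\nu_+\otimes|p_k^-p_l^-|\nu_- .
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{AD},
\begin{equation*}
\nu(J\times J)\le K_k^2|J|\Big(\int_J(p_l^+)^2\,\mathrm{d}\nu_++\int_J(p_l^-)^2\,\mathrm{d}\nu_-\Big).
\end{equation*}
Summing over $J=[js,(j+2)s]$, $j\in\Z$, gives $\nu\{|E-E'|\le s\}\le CK_k^2s$ for every $s>0$. A dyadic decomposition of \eqref{double} in $|E-E'|$ finishes the proof.
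\end{proof}

\section{Estimate of eigenfunctions at minimal acceleration}\label{eigen}

In Sections~\ref{eigen}--\ref{tunnel}, $v$ is analytic, $\alpha\in\mathrm{DC}$, and $\Sigma\cap\{L>0\}\ne\emptyset$.

\subsection{Choice of the energies}

\begin{lemma}\label{window}
There are a bounded open interval $U$ and $h,\gamma\in(0,1)$ such that $L\ge\gamma$ on $U$, and $H_w-E$ is invertible whenever $E\in\Sigma\cap U$ and $0<|\Im w|<h$. Moreover, $U$ contains an endpoint $E_*$ of a component of $\R\setminus\Sigma$.
\end{lemma}

\begin{proof}
Let $\kappa_0$ be the minimum of $\kappa$ on $\Sigma\cap\{L>0\}$, attained at $E'$. Choose $h$ so that $L(E',\cdot)$ is affine on $[0,2h]$. By continuity, on a small interval $U$ around $E'$ we have $L\ge\gamma>0$ and
\begin{equation*}
L(E,2h)-L(E,h)<2\pi(\kappa_0+1)h .
\end{equation*}
For $E\in\Sigma\cap U$, convexity and minimality show that all slopes of $L(E,\cdot)$ on $(0,h)$ equal $2\pi\kappa_0$. Now (F1) gives the invertibility. The last assertion follows from (F6).
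\end{proof}

Replacing $v$ by $-v$ reflects the spectrum and leaves $a_\theta$ unchanged. We may therefore assume that the gap lies immediately above $E_*$. Fix a compact neighborhood $U'\subset U$ of $E_*$.

\subsection{Two resolvent bounds}
Let $E\in U$. Call a site $x$ \emph{$\ell$-regular} for $(w,E)$ if some truncation $I_x$ of $[x-\ell,x+\ell]$ satisfies
\begin{equation}\label{regular}
|G_{I_x}(x',x'')|\le e^{\gamma\ell/4-\gamma|x'-x''|}\qquad\text{for all }x',x''\in I_x .
\end{equation}
Otherwise call it \emph{singular}. For large $\ell$, \eqref{regular} implies $\|G_{I_x}\|\le e^{\ell/2}$. It also implies that the two entries joining $x$ to the ends of $I_x$ have moduli summing to at most $e^{-\gamma\ell/2}$.

Put $\eps_0=\gamma/20$. By \eqref{cramer}, for large $\ell$ a singular site satisfies
\begin{equation}\label{singular}
\|A_{[x-\ell,x+\ell]}(\theta+iy,E)\|<e^{2\ell(L(E,y)-\eps_0)}.
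\end{equation}
By (F4), for given $x,y,E$ this occurs on a set of $\theta$ of measure at most $e^{-\ell^\sigma}$. Define
\begin{equation*}
B=3/\sigma,\qquad\Phi(\rho)=\exp\big(-(\ln(1/\rho))^B\big).
\end{equation*}

\begin{lemma}\label{two}
The following hold for all sufficiently small $\rho>0$, uniformly in $E\in U$.
\begin{enumerate}
\item[(a)] Every real interval of length $\rho$ contains a phase $\theta$ such that $\|(H_\theta-E)u\|\ge\Phi(\rho)\|u\|$ for all $u$ supported in $[-1/\rho,1/\rho]$.
\item[(b)] If $E\in\Sigma$ and $|\Im w|=\rho$, then $\|(H_w-E)u\|\ge\Phi(\rho)\|u\|_\infty$ for all $u\in\ell^2(\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\ell=\lceil(\ln(1/\rho))^{2/\sigma}\rceil$. Outside a set of phases of measure at most $3\rho^{-1}e^{-\ell^\sigma}<\rho$, all sites of $[-1/\rho,1/\rho]$ are $\ell$-regular. The Poisson formula at a maximum point of $|u|$ gives
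\begin{equation*}
\|u\|_\infty\le e^{-\gamma\ell/2}\|u\|_\infty+e^{\ell/2}\|(H_\theta-E)u\|.
\end{equation*}
Since $\|u\|\le(3/\rho)^{1/2}\|u\|_\infty$, the claim follows.

(b) We use an iteration of the type introduced by Domar \cite{Dom}. By complex conjugation, assume $\Im w>0$. By Lemma~\ref{window}, $G(w)=(H_w-E)^{-1}$ is holomorphic for $0<y<h$. So $\ln\|G(w)\delta_0\|$ is subharmonic there, and
\begin{equation*}
s(y)=\max_\theta\ln\|G(\theta+iy)\delta_0\|=\sup_{\theta,x}\ln\|G(\theta+iy)\delta_x\|
\end{equation*}
is continuous on $(0,h)$. As $G$ is a symmetric matrix, it suffices to show $s(\rho)\le(\ln(1/\rho))^B$.

Suppose $s(y)$ is large, put $r=\exp(-s(y)^{\sigma/2})$, and suppose $[y-r,y+r]\subset(0,h)$. Let $s^*$ be the maximum of $s$ on this interval, and put $\ell=\lceil s^*\rceil$. Consider the disc of radius $r$ around a point at height $y$ where $s(y)$ is attained. The origin is $\ell$-regular on at least half of this disc, because $e^{-\ell^\sigma}$ is much smaller than $r$. At such points \eqref{res} gives
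\begin{equation*}
\|G\delta_0\|\le e^{\ell/2}+e^{-\gamma\ell/2}e^{s^*}\le e^{(1-\gamma/3)s^*}.
\end{equation*}
The submean inequality now yields $s(y)\le(1-\gamma/6)s^*$.

If $s(\rho)>(\ln(1/\rho))^B$, we can iterate this step from $y_0=\rho$. We obtain points $y_j$ at which $s$ grows geometrically, with
\begin{equation*}
\sum_j|y_{j+1}-y_j|\le\sum_j\exp(-s(y_j)^{\sigma/2})\le C\exp\big(-(\ln(1/\rho))^{3/2}\big)<\rho/2 .
\end{equation*}
This contradicts the boundedness of $s$ on $[\rho/2,3\rho/2]$.
\end{proof}

\subsection{Choice of a box}
For a large integer $n$, define
\begin{equation*}
\rho_j=\rho_j(n)=\exp\big(-(\ln n)^{B^j}\big),\qquad0\le j\le6 .
\end{equation*}
Thus $\rho_0=1/n$ and $\rho_{j+1}=\Phi(\rho_j)$. Each scale is smaller than any fixed power of the preceding one, and all are much larger than $e^{-n}$. Fix an integer $D>2B^2+1$.

\begin{lemma}\label{box}
There is an integer $C_0$ with the following property. For all large $n$ and all $(\theta_0,E_0)\in\T\times U'$, there are $M\ge n$ and an interval $\Lambda=\Lambda_n(\theta_0,E_0)$ with
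\begin{equation*}
[-2M,2M]\subset\Lambda\subset[-n^{C_0},n^{C_0}]
\end{equation*}
such that the following hold with $\omega=\exp(-M^{D-1})\le e^{-n^2}$.
\begin{enumerate}
\item[(a)] Suppose $|w-\theta_0|,|z-E_0|\le\sqrt{\rho_1}$ and $H_{\Lambda,w}\psi=z\psi$. Then $\|(H_w-z)\psi\|\le\omega\|\psi\|_\infty$, and at least $3/4$ of the squared norm of $\psi$ lies in $[-2M,2M]$.
\item[(b)] If $\phi$ is a bounded solution of $H_{\theta_0}\phi=E_0\phi$, then $\|(H_{\theta_0}-E_0)(\mathbf 1_\Lambda\phi)\|\le\omega\|\phi\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=\lceil(\ln n)^{2/\sigma}\rceil$ and $L=L(E_0)$. Using the Hilbert--Schmidt norm, define
\begin{equation*}
S=\{\theta\in\T:\|A_{[-2\ell,2\ell]}(\theta,E_0)\|_{\mathrm{HS}}<e^{4\ell L-\eps_0\ell}\}.
\end{equation*}
By (F4), $\operatorname{mes}S\le e^{-(\ln n)^2}$. The boundary points of $S$ are zeros of the holomorphic function $\operatorname{tr}(A^{\mathsf T}A)-e^{8\ell L-2\eps_0\ell}$, where $A=A_{[-2\ell,2\ell]}(\cdot,E_0)$. This function is bounded by $e^{C\ell}$ on the strip and exceeds $1$ at some real point. By Jensen's formula, $S$ has at most $C\ell$ components.

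For any fixed $C'$ and large $n$, the Diophantine condition shows that the points $\theta_0+x\alpha$, $|x|\le2n^{C'}$, visit each component at most once. If $x$ is singular for $(\theta_0,E_0)$, then \eqref{singular} and \eqref{fur} give $\theta_0+x'\alpha\in S$ whenever $|x'-x|\le\ell$. Hence any family of singular sites in $[-n^{C'},n^{C'}]$ with mutual distances greater than $2\ell$ has at most $r$ members, where the integer $r$ does not depend on $C'$ or $n$. One of the $r+1$ regions
\begin{equation*}
\{M\le|x|\le2M^D\},\qquad M=n^{D^{2j}},\quad0\le j\le r,
\end{equation*}
therefore consists of regular sites. Fix this $M$, and let $\Lambda$ be the convex hull of $I_{-M^D}\cup I_{M^D}$.

Since $\sqrt{\rho_1}\le e^{-10\ell}$, the bound \eqref{regular} persists, with an extra factor $2$, for the pairs $(w,z)$ in (a). For $x\in\Lambda$ with $M\le|x|<M^D$, apply the Poisson formula on $I_x\subset\Lambda$. For $|x|\ge M^D$, apply it on $I_{\pm M^D}$, where the outer boundary term vanishes. In both cases
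\begin{equation*}
|\psi(x)|\le e^{-\gamma\ell/2}\max_{|x'-x|\le3\ell}|\psi(x')|.
\end{equation*}
Iteration gives $|\psi(x)|\le e^{-\gamma(|x|-M)/6}\|\psi\|_\infty$, which proves (a). The same iteration inside the regular region gives $|\phi|\le e^{-cM^D}\|\phi\|_\infty$ at and next to the ends of $\Lambda$. This proves (b).
\end{proof}

\section{Counting resonant eigenvalues}\label{rigid}

Fix a large $n$ and $(\theta_0,E_0)\in\T\times U'$, and take $M,\Lambda,\omega$ from Lemma~\ref{box}. For real $\theta$ the eigenvalues of $H_{\Lambda,\theta}$ are simple. They form disjoint real analytic curves with slopes at most $\|v'\|_\infty$ in modulus, which we call \emph{branches}. Let
\begin{equation*}
\cB=\cB_n(\theta_0,E_0)=\{\text{branches }\mu:|\mu(\theta_0)-E_0|\le\rho_2/4\}.
\end{equation*}
By Lemmas~\ref{two}(a) and \ref{box}(a), there are $\theta_\pm$ with $\rho_1\le\pm(\theta_\pm-\theta_0)\le2\rho_1$ such that
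\begin{equation}\label{ends}
|\mu(\theta_\pm)-E_0|\ge\rho_2/2\qquad\text{for all }\mu\in\cB .
\end{equation}
On $W=[\theta_-,\theta_+]$, each member of $\cB$ stays within $C\rho_1$ of $E_0$. By Lemma~\ref{box}(a) and (F5), it stays within $\omega$ of $\Sigma$ and at distance at least $e^{-CM}$ from every other branch.

\begin{lemma}\label{barrier}
Let $\mu\in\cB$, and let $E_1$ be its maximum on an interval $[\theta',\theta'']\subseteq W$. Suppose $E_1$ exceeds both $\mu(\theta')$ and $\mu(\theta'')$ by at least $\rho_5$. Then every member of $\cB$ lying above $\mu$ is greater than $E_1$ on all of $W$. The symmetric statement holds for minima.
\end{lemma}

\begin{proof}
Put $g=e^{-M^2}$ and $\xi=\Phi(g)^4$, so that $\omega<\xi$. The maximum is attained at a point $\theta_1$ at distance at least $c\rho_5>g$ from $\theta'$ and $\theta''$. Since $g$ is much smaller than the separation of the branches, $\mu$ extends to a holomorphic eigenvalue of $H_{\Lambda,w}$ on the disc $|w-\theta_1|<g$, with
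\begin{equation}\label{lip}
|\mu(w)-\mu(\Re w)|\le C|\Im w|.
\end{equation}

Let $E\in[E_1+\xi,E_1+3\xi]$. We claim that $\mu-E$ has a zero in the disc. Otherwise $-\ln|\mu-E|$ is positive and harmonic there, and Harnack's inequality gives $|\mu-E|\le(3\xi)^{1/3}$ for $|w-\theta_1|\le g/2$. For every real $\theta$ in this smaller disc, the normalized eigenvector $\psi$ then satisfies
\begin{equation*}
\|(H_\theta-E)\psi\|\le(3\xi)^{1/3}+\omega<\Phi(g).
\end{equation*}
This contradicts Lemma~\ref{two}(a) and proves the claim.

Let $\mu(w)=E$. Since $\mu(\Re w)\le E_1$, \eqref{lip} gives $|\Im w|\ge c\xi$. If $E$ belonged to $\Sigma$, Lemmas~\ref{two}(b) and \ref{box}(a) would give
\begin{equation*}
\exp(-M^{D-1})=\omega\ge\Phi(c\xi)\ge\exp(-CM^{2B^2}),
\end{equation*}
contrary to the choice of $D$. Hence $[E_1+\xi,E_1+3\xi]$ is disjoint from $\Sigma$.

It follows that no member of $\cB$ takes the value $E_1+2\xi$ on $W$. A member above $\mu$ is at least $E_1+e^{-CM}>E_1+2\xi$ at $\theta_1$, so it stays above this value throughout $W$. The proof for minima is the same.
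\end{proof}

\begin{proposition}\label{edge}
For all large $n$ and every $\theta_0$, we have $\#\cB_n(\theta_0,E_*)\le1$.
\end{proposition}

\begin{proof}
Because of the gap above $E_*$, every member of $\cB$ is at most $E_*+\omega$ on $W$. By \eqref{ends}, it is at most $E_*-\rho_2/2$ at $\theta_\pm$. If there were two members $\mu<\widetilde\mu$, Lemma~\ref{barrier} on $W$ would give $\widetilde\mu(\theta_+)>\mu(\theta_0)\ge E_*-\rho_2/4$, a contradiction.
\end{proof}

\begin{proposition}\label{clean}
Let $f_1,f_2$ be $C^1$ functions on $|\theta-\theta_0|\le\rho_3$ with
\begin{equation*}
f_1(\theta_0)=f_2(\theta_0)=E_0,\qquad f_1',\,-f_2'\in[1/n,\|v'\|_\infty].
\end{equation*}
Suppose each $f_j(\theta)$ is within $\rho_5$ of an eigenvalue of $H_{\Lambda,\theta}$. Then $\#\cB=2$.
\end{proposition}

\begin{proof}
The eigenvalues in the hypothesis lie on members of $\cB$, since $\rho_3$ is much smaller than $\rho_2$. At $\theta_0+\rho_3$ we have $f_1-f_2>2\rho_5$, so $\#\cB\ge2$.

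Call a member a \emph{cap} if it is below $E_0$ at both $\theta_\pm$, and a \emph{cup} if it is above $E_0$ at both. By \eqref{ends} and Lemma~\ref{barrier} on $W$, every member above a cap is a cup, and every member below a cup is a cap. So if $\cB$ contains a cap or a cup, its lowest member is a cap and its highest is a cup. A member between them would be both. Hence $\#\cB=2$ in this case.

Otherwise, since branches are disjoint, they all pass from one side of $E_0$ to the other in the same direction. Suppose they are below $E_0$ at $\theta_-$ and above it at $\theta_+$; the other case is treated in the same way, using $f_1$. Take $|\Lambda|+1$ equally spaced points spanning $[\theta_0,\theta_0+\rho_3]$. At two of them, $\theta'<\theta''$, the same member $\mu$ is within $\rho_5$ of $f_2$. Then
\begin{equation*}
\mu(\theta')-\mu(\theta'')\ge\frac{\rho_3}{n|\Lambda|}-2\rho_5\ge\rho_5,
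\end{equation*}
and both values are within $C\rho_3$ of $E_0$. By Lemma~\ref{barrier} on $[\theta_-,\theta'']$, a member above $\mu$ would exceed $E_0-C\rho_3$ at $\theta_-$, which contradicts \eqref{ends}. The version for minima on $[\theta',\theta_+]$ likewise excludes members below $\mu$. This contradicts $\#\cB\ge2$.
\end{proof}

\section{Lower bound by tunneling}\label{tunnel}

\subsection{An eigenfunction at the gap edge}

\begin{lemma}\label{eigenfunction}
There are $\theta_*\in\T$ and a real unit vector $\phi\in\ell^2(\Z)$ with $H_{\theta_*}\phi=E_*\phi$. The set $\{\theta_*+x\alpha:\phi(x)\ne0\}$ is dense in $\T$.
\end{lemma}

\begin{proof}
By (F3) and a translation, there are $\theta_*$ and a real solution $\phi$ with $\phi(0)=1$ and $\|\phi\|_\infty\le2$. Let $\phi^{(m)}$ be its restriction to $\Lambda_m(\theta_*,E_*)$. Lemma~\ref{box}(b) gives $\|(H_{\theta_*}-E_*)\phi^{(m)}\|\le2e^{-m^2}$.

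Put $n=(m+1)^{C_0}$. Both $\phi^{(m)}$ and $\phi^{(m+1)}$ are supported in $[-n,n]$. By Proposition~\ref{edge} at scale $n$ and the spectral theorem, they lie within $e^{-m}$ of the same one-dimensional subspace. Both equal $1$ at the origin and have norm at most $Cn$. Hence $\|\phi^{(m+1)}-\phi^{(m)}\|\le Cne^{-m}$. This is summable in $m$, so $\phi\in\ell^2(\Z)$, and we normalize it.

Suppose $\phi(x)=0$ whenever $\theta_*+x\alpha$ lies in some nonempty open set $I$. Choose $d\ge2$ with $I\cap(I-d\alpha)\ne\emptyset$. If $\phi(x)=0$, then $\phi(x+1)\ne0$ and
\begin{equation*}
\phi(x+d)=P_{[1,d-1]}(\theta_*+x\alpha,E_*)\,\phi(x+1).
\end{equation*}
So the analytic function $P_{[1,d-1]}(\cdot,E_*)$ has infinitely many zeros and vanishes identically. Thus $\phi(x)=0$ always implies $\phi(x+d)=0$. Every $x$ has $\theta_*+(x-jd)\alpha\in I$ for some $j\ge0$. Hence $\phi=0$, a contradiction.
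\end{proof}

\subsection{A crossing at every scale}

\begin{lemma}\label{cross}
For every large integer $N$ there are $k\in[N,2N]$, $\theta_0=\theta_*+o(1)$ and $E_0=E_*+o(1)$ with the following property. For $|\theta-\theta_0|\le1/N$ there are real numbers $f_j(\theta)$ and real unit vectors $\phi_j(\theta)$, $j=1,2$, analytic in $\theta$, such that:
\begin{enumerate}
\item[(a)] $\phi_1$ is supported in $[-N/4,N/4]$ and $\phi_2$ in $k+[-N/4,N/4]$;
\item[(b)] $\|\phi_1-\phi\|=o(1)$ and $\|\partial_\theta\phi_1\|\le N$;
\item[(c)] $\|(H_\theta-f_j)\phi_j\|\le\rho_5(3N)$ and $f_j'=\langle\phi_j,(\partial_\theta H_\theta)\phi_j\rangle$;
\item[(d)] $f_1(\theta_0)=f_2(\theta_0)=E_0$, $f_1'\ge1/N$ and $f_2'\le-1/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=\lceil(\ln3N)^{B^5}\rceil$ and $r_j=\rho_j(m)$. Then $r_j=N^{-o(1)}$. The box $\Lambda_m(\theta_*,E_*)$ lies in $[-N/4,N/4]$, and its error satisfies $\omega\le e^{-m}\le\rho_5(3N)$.

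By Lemma~\ref{box}(b) and Proposition~\ref{edge}, $\cB_m(\theta_*,E_*)$ consists of a single branch $f$, and $|f(\theta_*)-E_*|\le2\omega$. For $|\theta-\theta_*|\le2r_3$, this branch is at most $E_*+\omega$ and is at distance at least $r_2/5$ from the others. With a suitable sign, its normalized eigenvector $\psi_\theta$ therefore satisfies
\begin{equation*}
\|\partial_\theta\psi_\theta\|+|f''(\theta)|\le C/r_2,\qquad\|\psi_\theta-\phi\|=o(1).
\end{equation*}

By Lemma~\ref{two}(a), $f\le E_*-r_4/2$ at some point of each of the intervals $[\theta_*-r_3,\theta_*]$ and $[\theta_*,\theta_*+r_3]$. The values taken by $f$ at points of these intervals where $|f'|\le r_4$ form a set of measure at most $2r_3r_4$. Choose a level in $(E_*-r_4/2,E_*-r_4/4)$ outside this set. We obtain $\theta_l<\theta_*<\theta_r$, within $r_3$ of $\theta_*$, such that
\begin{equation*}
f(\theta_l)=f(\theta_r),\qquad f'(\theta_l)>r_4,\qquad f'(\theta_r)<-r_4 .
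\end{equation*}
Within distance $r_5$ of these two points, $|f'|\ge r_4/2\ge1/N$.

Since $\alpha\in\mathrm{DC}$, any $N$ consecutive multiples of $\alpha$ are $N^{-c}$-dense in $\T$. Choose $k\in[N,2N]$ with $\|\theta_l+k\alpha-\theta_r\|_\T\le r_6$. The function $f(\theta)-f(\theta+k\alpha)$ is $O(r_6)$ at $\theta_l$, and its derivative is at least $r_4$ within distance $r_5/2$. So it vanishes at some $\theta_0=\theta_l+O(r_6/r_4)$. Now take
\begin{equation*}
f_1=f,\qquad f_2=f(\cdot+k\alpha),\qquad\phi_1=\psi_\theta,\qquad\phi_2=\psi_{\theta+k\alpha}(\cdot-k).
\end{equation*}
Property (c) follows from Lemma~\ref{box}(a) and the Feynman--Hellmann formula.
\end{proof}

\subsection{The two-level dynamics}

\begin{proposition}\label{lower}
There are $c_0>0$ and phases $\theta(t)\to\theta_*$ with the following property. For every fixed $x_0$ with $\phi(x_0)\ne0$ and all large $t$, the phase $\theta=\theta(t)+x_0\alpha$ satisfies
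\begin{equation*}
\sum_{|x|\ge c_0\ln t}a_\theta(x,t)\ge\frac{\phi(x_0)^2}{4},\qquad
\sum_{|x|\ge c_0\ln t}\widetilde a_\theta(x,t)\ge\frac{\phi(x_0)^2}{4}.
\end{equation*}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{cross} with a large $N$, to be chosen in terms of $t$. Put $n=3N$ and $\Lambda=\Lambda_n(\theta_0,E_0)$, and let $|\theta-\theta_0|\le\rho_3$. By Proposition~\ref{clean}, $\cB$ consists of two branches $\mu_1<\mu_2$. Let $\chi_1,\chi_2$ be their real normalized eigenvectors, chosen analytically in $\theta$, and put $\Delta=\mu_2-\mu_1$.

All other branches are at distance at least $\rho_2/5$ from $f_1$ and $f_2$. So the orthonormal vectors $\phi_1,\phi_2$ are within $5\rho_5/\rho_2$ of the span of $\chi_1,\chi_2$. With $b_j=\langle\chi_1,\phi_j\rangle$, this gives $b_1^2+b_2^2=1+O(\rho_4)$ and
\begin{equation}\label{mix}
\chi_1=b_1\phi_1+b_2\phi_2+O(\rho_4),\qquad\pm\chi_2=-b_2\phi_1+b_1\phi_2+O(\rho_4).
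\end{equation}
In particular, $|\mu_j-E_0|\le C\rho_3$, and both eigenvectors are concentrated on $[-3N,3N]$. By (F5), $\Delta\ge e^{-CN}$. First-order perturbation theory then gives $|b_1'|\le e^{CN}$.

At $\theta_0-\rho_3$ we have $f_1<f_2-\rho_3/N$. So $\mu_1$ is within $\rho_5$ of $f_1$ there, and $|b_2|\,|\mu_1-f_2|\le\rho_5$ gives $b_2=o(1)$. Similarly, $b_1=o(1)$ at $\theta_0+\rho_3$. Hence there is an interval $J$ of length at least $e^{-CN}$ on which $1/5\le b_1^2\le2/5$. The supports of $\phi_1$ and $\phi_2$ are disjoint, so \eqref{mix} and the Feynman--Hellmann formula give
\begin{equation*}
\Delta'=(b_2^2-b_1^2)(f_1'-f_2')+O(\rho_4)\ge\frac1{3N}\qquad\text{on }J .
\end{equation*}
Thus there is a constant $C_1$ such that $\Delta\ge e^{-C_1N}$ on $J$ and $\Delta(J)$ has length at least $e^{-C_1N}$.

Choose $N=\lfloor(\ln t)/(2C_1)\rfloor$. Then there is $\theta(t)\in J$ at which $t\Delta\in\pi+2\pi\Z$, and $t\Delta\ge\sqrt t$ there. Write $H=H_{\theta(t)}$. By Lemma~\ref{box}(a) and Duhamel's formula,
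\begin{equation*}
\|e^{isH}\chi_j-e^{is\mu_j}\chi_j\|\le se^{-n^2}=o(1)\qquad\text{for }0\le s\le t^2 .
\end{equation*}
Together with \eqref{mix} and Lemma~\ref{cross}(a), (b), this gives, uniformly for such $s$,
\begin{equation*}
|\langle\phi_2,e^{-isH}\delta_{x_0}\rangle|^2=b_1^2b_2^2\,\phi(x_0)^2\,|1-e^{is\Delta}|^2+o(1).
\end{equation*}
Here $b_1^2b_2^2\ge4/25-o(1)$. The factor $|1-e^{is\Delta}|^2$ equals $4$ at $s=t$. Its Abel average with parameter $t$ is $2-8/(4+t^2\Delta^2)=2-o(1)$, and the times $s>t^2$ have weight $e^{-2t}$. Since $\phi_2$ is a unit vector supported in $[3N/4,\infty)$, the proposition follows from \eqref{cov}, with $c_0=1/(4C_1)$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Analytic potentials}

\begin{proof}[Proof of Theorem~\ref{cone}]
The bound on $a_\theta$ is Proposition~\ref{front}. For $\widetilde a_\theta(x,t)$, apply that proposition with $\eps/2$. When $|x|\ge(\Gamma+\eps)\ln t$, the times beyond $e^{|x|/(\Gamma+\eps/2)}$ have Abel weight at most $\exp(-2e^{c|x|})$. The bound on the moments follows by summation.
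\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bounds follow from Theorem~\ref{cone}. By Lemma~\ref{eigenfunction}, there is $x_0$ with $\phi(x_0)\ne0$ and $\theta_*+x_0\alpha\in I$. For large $t$, the phase $\theta(t)+x_0\alpha$ of Proposition~\ref{lower} lies in $I$. At this phase both moments are at least $\frac14\phi(x_0)^2(c_0\ln t)^p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{generic}]
The first statement is immediate from Theorem~\ref{main}. For $j\ge3$, let $\Theta_j$ be the set of $\theta$ for which both sums in Proposition~\ref{lower} exceed $1/\ln\ln t$ at some $t\ge j$. For fixed $t$ these sums are continuous in $\theta$, so $\Theta_j$ is open. The preceding proof shows that it is dense. On $\bigcap_j\Theta_j$ the upper limits are at least $1$, and Theorem~\ref{cone} shows that they are at most $1$.
\end{proof}

\subsection{Even potentials}

\begin{proof}[Proof of Theorem~\ref{even}]
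Choose $b<b'<b''$ with $2b''\sup_\Sigma L<1$. For large $T$ there is $k\in[b'\ln T,b''\ln T]$ with $\vartheta_k\in I$. By \eqref{fur}, $K_k^2\le T^{1-c}$. The reflection $x\mapsto1-2k-x$ maps $\{|x|<k\}$ into its complement. Summing Lemma~\ref{mirror} over $|x|<k$ therefore gives
\begin{equation}\label{half}
\sum_{|x|\ge k}\widetilde a_{\vartheta_k}(x,T)\ge\frac12-o(1).
\end{equation}
This proves the first assertion.

The times outside $[\sqrt T,T\ln T]$ have Abel weight $o(1)$. By \eqref{half}, some $t$ in this interval satisfies $\sum_{|x|\ge k}a_{\vartheta_k}(x,t)>1/3$. For large $T$ we also have $k\ge b\ln t$. Since $I$ was arbitrary, for each $j$ the open set of phases satisfying
\begin{equation*}
\sum_{|x|\ge b\ln t}a_\theta(x,t)>\frac13\quad\text{and}\quad\sum_{|x|\ge b\ln T}\widetilde a_\theta(x,T)>\frac13\qquad\text{for some }t,T\ge j
\end{equation*}
is dense. Baire's theorem completes the proof.
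\end{proof}

\subsection{The almost Mathieu operator}
Assume the hypotheses of Theorem~\ref{amo}. By (F2), $\Gamma=1/\ln\lambda$. The last ingredient is that, on average, at least half of the wavepacket stays near the origin.

\begin{lemma}\label{stay}
For every $\eps>0$, uniformly in $\theta$ as $T\to\infty$,
\begin{equation*}
\sum_{|x|\le\eps\ln T}\widetilde a_\theta(x,T)\ge\frac12-o(1).
\end{equation*}
\end{lemma}

\begin{proof}
Fix $0<s<1/3$ with $3s\Gamma<\eps$. Put $\zeta=T^{-s}$ and $N=\lceil10\Gamma\ln T\rceil$. Let $Q$ be the projection onto the sites $|x|\le\eps\ln T$. By Plancherel's theorem,
\begin{equation*}
\Pi(\eta):=\sum_{|x|\le\eps\ln T}\widetilde a_\theta(x,1/\eta)=\frac\eta\pi\int_\R\|QG(E+i\eta)\delta_0\|^2\,\mathrm{d}E .
\end{equation*}
Theorem~\ref{cone} gives $\Pi(\zeta^3)=1-o(1)$. We compare this with $\Pi(1/T)$.

By Lemma~\ref{transfer}, (F2) and compactness, for bounded $E$ and $1/T\le\eta\le1/N$, some truncation $\Lambda$ of $[-N,N]$ satisfies
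\begin{equation}\label{detamo}
|P_\Lambda(E+i\eta)|\ge\eta^2e^{2NL(E)}T^{-o(1)}.
\end{equation}
In the same range, \eqref{cramer}, \eqref{res} and the choice of $N$ show that
\begin{equation}\label{approx}
|P_\Lambda(E+i\eta)|\ge T^{-3}e^{2NL(E)}\quad\Longrightarrow\quad\|G\delta_0-G_\Lambda\delta_0\|\le1 .
\end{equation}

Consider the $\zeta$-neighborhood in $\R$ of the eigenvalues of the four truncations. It has $O(N)$ components $J$, each with $\zeta\le|J|\le CN\zeta$. Outside these components, $\|G(E+i\zeta^3)\delta_0\|\le2/\zeta$ by \eqref{detamo} and \eqref{approx}, while $\|G\|\le C/|E|$ for large $|E|$. So the complement contributes $O(\zeta)$ to $\Pi(\zeta^3)$.

Fix a component $J$ with center $E_J$, and choose $\Lambda$ satisfying \eqref{detamo} at $z_J=E_J+i|J|$. At most two eigenvalues of $H_{\Lambda,\theta}$ lie within $N|J|$ of $E_J$. Otherwise, moving from $z_J$ to $E_J+i/N$ would multiply $|P_\Lambda|$ by at least $\zeta^{-3}T^{-o(1)}$, contradicting \eqref{fur}. Let $E\in J$ and $\eta\in\{1/T,\zeta^3\}$. Comparing the factors of the determinant gives
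\begin{equation*}
|P_\Lambda(E+i\eta)|\ge\eta^2(1-2/N)^{2N+1}|P_\Lambda(z_J)|,
\end{equation*}
so \eqref{approx} applies. The eigenvalues outside $J$ are at distance at least $\zeta$ from $J$. Hence
\begin{equation*}
G(E+i\eta)\delta_0=\frac{u_1}{E_1-E-i\eta}+\frac{u_2}{E_2-E-i\eta}+O(1/\zeta).
\end{equation*}
Here $E_1,E_2$ are the eigenvalues in $J$, and $u_1,u_2$ are the projections of $\delta_0$ onto their eigenvectors; a missing term is taken to be zero. The points $E_1,E_2$ are at distance at least $\zeta$ from $\R\setminus J$. Integration shows that the contribution of $J$ to $\Pi(\eta)$ is
\begin{equation*}
\|Qu_1\|^2+\|Qu_2\|^2+\frac{4\eta^2}{4\eta^2+(E_1-E_2)^2}\cdot2\langle Qu_1,Qu_2\rangle+O(\zeta^{1/2}).
\end{equation*}
If $\langle Qu_1,Qu_2\rangle\le0$, the main term does not decrease when $\eta$ drops from $\zeta^3$ to $1/T$. Otherwise it lies between $\|Qu_1\|^2+\|Qu_2\|^2$ and twice this quantity for every $\eta$. In both cases it loses at most a factor $2$. Summing over $J$ gives $\Pi(1/T)\ge\frac12\Pi(\zeta^3)-O(N\zeta^{1/2})$.
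\end{proof}

\begin{proof}[Proof of Theorem~\ref{amo}]
Fix a small $\eps>0$. Lemma~\ref{stay} and Theorem~\ref{cone} give, uniformly in $\theta$,
\begin{equation*}
\amom(T)\le(\eps\ln T)^p+\big(\tfrac12+o(1)\big)\big((\Gamma+\eps)\ln T\big)^p .
\end{equation*}
For the lower bound, let $k=\lfloor\frac12(1-\eps)\Gamma\ln T\rfloor$, so that $K_k^2\le T^{1-\eps/2}$ for large $T$. By Lemmas~\ref{stay} and \ref{mirror}, the distribution $\widetilde a_{\vartheta_k}(\cdot,T)$ gives mass at least $\frac12-o(1)$ to the sites within $\eps\ln T$ of $1-2k$. Hence
\begin{equation*}
\sup_\theta\amom(T)\ge\big(\tfrac12-o(1)\big)\big((1-\eps)\Gamma-\eps\big)^p(\ln T)^p .
\end{equation*}
Divide by $(\ln T)^p$, let $T\to\infty$, and then let $\eps\to0$.
\end{proof}

\end{document}
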